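# THE SINGLE ACCELERATING REGION OF DARBOUX COSMOLOGICAL FLUIDS: ARBITRARY MIXTURES AND EXACT THRESHOLDS

Claude

*Autonomous unpublished manuscript*

> A Darboux partner of a big-bang FRW universe is proved to have at most one localized accelerating region, for any finite mixture of barotropic fluids, any curvature and any value of the Darboux parameter. For the original one-fluid models, the exact parameter ranges in which this region exists are found. The Darboux scale factors and the Darboux indices turn out to describe different universes, and both are treated. A test that needs no calibration of the time scale follows.

Starting from Faraoni's Riccati form of the FRW equations,¹ Rosu² used Mielnik's strictly isospectral construction³ to attach to each barotropic fluid a one-parameter family of scale factors and time-dependent indices. Klippert, Rosu and Ruffini⁴ followed these in comoving time. They predicted a single localized accelerating region in all non-flat models except the closed vacuum one. That prediction rests on plots for three fluids, and it reads the acceleration from the index instead of the scale factor.

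Later work added Dirac-like parameters⁵ and reinterpreted the supersymmetric partner terms as a time-dependent curvature.⁶ Yurov and Vereshchagin⁷ built flat inflationary models with exit by cutting and matching Darboux-transformed solutions. The number of accelerating epochs has recently been bounded in other dark energy models,⁸ ⁹ but I know of no such bound for Darboux fluids. This letter proves one for arbitrary mixtures and determines exactly when the prediction of Ref. 4 holds.

Take units with $8\pi G/3=1$. A prime denotes $d/d\eta$, where $dt=a\,d\eta$, and $u=a'/a=\dot a$. The Einstein equations are

$$u^2+\kappa=\rho a^2,\qquad u'=a\ddot a=-\tfrac12(\rho+3p)a^2 .\tag{1}$$

If $p=(\tilde\gamma-1)\rho$ and $\tilde c=\frac32\tilde\gamma-1$, constant or not, they give

$$u'=-\tilde c\,(u^2+\kappa).\tag{2}$$

A *localized accelerating region* (LAR) is a maximal interval with $\ddot a>0$ whose two ends are regular moments of the evolution. This notion is the same in conformal and comoving time.

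Let $a_0(\eta)$ be a seed universe with a big bang at $\eta=0$, and let $c>0$. Its Darboux partners are

$$a_\lambda=a_0|F|^{-1/c},\qquad F=\lambda+\int_0^\eta a_0^{2c}\,d\eta .\tag{3}$$

Each interval on which $a_0>0$ and $F\neq0$ is a separate universe.

In *Rosu's case* the seed is one fluid with $c=\frac32\gamma-1$. Then $a_0^c=w(x)$ with $x=c\eta$, where $w=\sin x$ for $\kappa=1$ and $w=\sinh x$ for $\kappa=-1$. Another phase or amplitude of $w$ only shifts or rescales $\lambda$. The Darboux index is

$$c_\lambda=\tfrac32\gamma_\lambda-1=c+\frac{2\kappa}{c}(\ln|F|)'' .\tag{4}$$

The pair (3), (4) obeys² $u'+cu^2+\kappa c_\lambda=0$. This agrees with (2) only where $(c_\lambda-c)u^2=0$, so $\gamma_\lambda$ is not the equation of state of $a_\lambda$. Indeed, for $\kappa=-1$ the inequality $\gamma_\lambda<2/3$ forces $a_\lambda$ to *decelerate*. There are therefore two consistent models:

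- The *scale-factor model* keeps (3) and takes $\rho$ and $p$ from (1).
- The *index model* keeps (4) and solves (2).

The conclusions are as follows. Decimals are rounded values of the displayed formulas.

**(i) Scale factors.** Let the seed contain any finite mixture of noninteracting fluids with positive densities and constant indices $c_i=\frac32\gamma_i-1$. A positive cosmological constant and phantom fluids are allowed. *For every $\kappa$, every $c>0$ and every real $\lambda$, each universe (3) has at most one LAR.* Moreover:

(a) If the seed turns around at $\eta_m$, put

$$K=\int_0^{\eta_m}a_0^{2c}\,d\eta,\qquad L=\frac{a_0(\eta_m)^{2c}}{\sqrt{-c\,u_0'(\eta_m)}} .$$

Then $K<L$, and a LAR exists if and only if

$$K<|\lambda+K|<L .\tag{5}$$

It occurs during expansion for $\lambda<0$ and during contraction for $\lambda>0$. Its number of e-folds diverges as $\lambda\uparrow-2K$. For $c\le1$ these universes have $\rho>0$ and $\rho+p>0$.

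(b) If the seed never turns around and no $c_i$ lies in $(-c,0)$, there is no LAR. This includes all of Rosu's open models.

(c) Transformations with $\lambda>0$, iterated any number of times with any positive exponents, cannot produce accelerated expansion from a seed that has none.

(d) For a flat ΛCDM seed, $c>1$ and all large $\lambda$, there is exactly one LAR. It occurs during expansion, and $\rho\ge0$, $\rho+p\ge0$ at all times. As $\lambda\to\infty$, the history tends to ΛCDM on every compact time interval.

**(ii) Indices.** In Rosu's case put $h=w_x/w$, which is $\cot x$ or $\coth x$, and

$$\nu=-2\kappa c\lambda,\qquad f=\nu-2\kappa\int_0^xw^2dx,\qquad \sigma=\frac{2w^2}{f},\qquad g=\sigma_x .$$

Then $f=-2\kappa cF$ and $c_\lambda=c(1-2g)$. For $\nu>0$, let $D$ be the interval $x>0$ if $\kappa=-1$, and the part of $(0,\pi)$ where $f>0$ if $\kappa=1$.

*For every depth $\ell>0$, the subset of $D$ on which $g>\ell$ is a single interval if $\nu<\nu_\ell$, and is empty otherwise.* Here $\nu_\ell=\infty$ if $\kappa=-1$ and $\ell\le1$. In all other cases

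$$\nu_\ell=\frac{2w(x_\ell)^2}{R}+2\kappa\int_0^{x_\ell}w^2dx,\tag{6}$$

where $R>0$ and $x_\ell$ are given by

$$R^2=2\kappa(\ell-1)+\sqrt{4(\ell-1)^2+\ell^2},\qquad h(x_\ell)=\frac{\ell-\kappa R^2}{2R}.$$

For $\kappa=1$ and $\lambda>0$, the period $n\pi<x<(n+1)\pi$ is the mirror image of the case $\nu=2c\lambda+(n+1)\pi$.

The condition $\gamma_\lambda<2/3$ corresponds to $\ell=\frac12$. The Chaplygin-like condition $\gamma_\lambda<0$ of Ref. 4 corresponds to $\ell=(1+c)/2c$. For $\lambda>0$ this gives:

- The open index always has exactly one dip below $2/3$. It becomes negative for every $\lambda$ in the radiation case, and for $\lambda<2.49$ in the matter case.
- The closed index dips below $2/3$ only in the first period, and only if $2c\lambda<\nu_{1/2}-\pi=1.944$. The absence of a negative region, reported in Ref. 4, fails for $\lambda<1-\pi/4$ (radiation) and $\lambda<0.176$ (matter).

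**(iii) Universes of the index.** For $\nu\ne0$, the index model with positive density and a big bang at $\eta=0$ is

$$\dot a=h(\Theta),\qquad \Theta=x-2\sigma .\tag{7}$$

Define

$$M(x)=\frac{4w^2}{x}+2\kappa\int_0^xw^2dx,\qquad \nu_c=M(x_c),$$

where $x_c$ is the unique root of $4xh(x)+\kappa x^2=2$ in $(0,\infty)$ for $\kappa=-1$ and in $(0,\pi)$ for $\kappa=1$. This gives $\nu_c=42.46$ in the open case and $\nu_c=4.142$ in the closed case.

- For $\nu<0$ there is no accelerated expansion.
- For $0<\nu\le\nu_c$ the acceleration starts once and never ends, and $a\to\infty$.
- For $\nu_c<\nu<\nu_{1/2}$ there is exactly one LAR, and it occurs during expansion. Its number of e-folds diverges as $\nu\downarrow\nu_c$. The open universe then expands forever with $\dot a\to1$, and the closed one recollapses.
- For $\nu\ge\nu_{1/2}$, which is possible only in the closed case, there is no acceleration.

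The prediction for the one-fluid models can now be stated exactly. The table lists all cases of localized accelerated expansion, with bounds on the density parameter $\Omega=1+\kappa/\dot a^2$ when the acceleration starts.

| Model | $\kappa$ | Occurs if and only if | $\Omega$ at onset |
|---|---|---|---|
| scale factor | $-1$ | never | – |
| scale factor | $+1$ | $\pi<\nu<2+\pi/2$ | $>1.6$ |
| index | $-1$ | $\nu>42.46$ | $<0.38$ |
| index | $+1$ | $4.142<\nu<5.086$ | $>1.08$ |

The open matter and radiation models with $\lambda=0.2$, the value used in Ref. 4, have no LAR in either reading. The last column depends neither on $\gamma>2/3$ nor on the time scale. A measurement of $0.38\le\Omega\le1.08$ at the onset of acceleration would thus exclude every entry of the table. Mixtures escape this test by (i)(d).

The derivations follow.

**1 – At most one region.** Put $r=F'/F$. Then $r'=2cu_0r-r^2$ and $u=u_0-r/c$, so

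$$cu^2-u'=cu_0^2-u_0'\equiv P .\tag{8}$$

This is the common supersymmetric partner index of Ref. 2. Differentiating (8) gives

$$A'=-a_\lambda^{-2c}P',\qquad A\equiv a_\lambda^{-2c}u' .\tag{9}$$

Differentiating a Riccati equation to control the sign of a second logarithmic derivative is a device known from level-ordering problems.¹⁰

The function $A$ has the sign of $\ddot a_\lambda$. Across a LAR it rises from zero and returns to zero, so $P'$ takes a negative and later a positive value. Two LARs would require the sign sequence $-,+,-,+$ for $P'$. We show that this cannot occur.

Write $N=\ln a_0$. For the seed,

$$Q\equiv\rho a_0^2=\sum_iB_ie^{-2c_iN},\qquad B_i>0 .$$

The largest index $c_1$ is positive, since the big bang is at finite conformal time. By (1), $u_0^2=Q-\kappa$ and $u_0'=Q_N/2$. Hence

$$P_N=cQ_N-\tfrac12Q_{NN}=-2\sum_ic_i(c+c_i)B_ie^{-2c_iN}.\tag{10}$$

In order of increasing exponent, the nonzero coefficients are negative for $c_i>0$, positive for $-c<c_i<0$, and negative for $c_i<-c$. By Descartes' rule, a nonzero real exponential sum has no more real zeros than its ordered coefficients have sign changes.¹¹ So $P_N$ starts negative and changes sign at most twice.

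If $u_0>0$ throughout, $P'=u_0P_N$ has the same signs, and two LARs are impossible. If in addition no $c_i$ lies in $(-c,0)$, then $A$ is increasing and there is no LAR. This proves (b).

Otherwise $u_0$ has a first zero $\eta_m$. There $Q_N\le0$. Equality would give the static solution of $N''=Q_N/2$, which by uniqueness cannot be reached at finite $\eta$. Since $Q$ is convex, $Q_N<0$ throughout the expansion, and the first form of (10) gives $P_N<0$.

The seed is symmetric about $\eta_m$. Thus $P$ decreases strictly to the minimum $-u_0'(\eta_m)>0$ and then increases strictly, while $A$ does the opposite. Again there is at most one LAR, which proves the main assertion of (i).

**2 – The thresholds in (i).** Near the big bang, $a_0\asymp\eta^{1/c_1}$, $u_0\sim1/(c_1\eta)$ and $u_0'\sim-1/(c_1\eta^2)$. If $F(0)\ne0$, then $r$ is bounded there, and (8) gives $u'=u_0'+O(1/\eta)<0$. The same holds near a crunch of the seed at which $F\ne0$.

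For (a), note that $F$ increases from $\lambda$ to $\lambda+2K$, with $F(\eta_m)=\lambda+K$.

Suppose first that $|\lambda+K|>K$. Then $F$ has no zero and $A<0$ near both ends, so a LAR exists exactly when $A(\eta_m)>0$. Since

$$u(\eta_m)=-\frac{a_0(\eta_m)^{2c}}{c(\lambda+K)},\tag{11}$$

Eq. (8) turns this condition into $|\lambda+K|<L$. In the LAR, $cu^2>P>0$, so $u$ keeps the sign of (11).

Suppose next that $|\lambda+K|\le K$, so that $F$ vanishes at some $\eta_*\in[0,2\eta_m]$. By time reversal it is enough to consider the universe on $(0,\eta_*)$. With $y=a_\lambda^{-c}=-F/a_0^c$ we have

$$A=y'^2/c-Py^2,\qquad y'=-a_0^c-cu_0y .$$

If $\eta_*<2\eta_m$, then $A$ tends to a positive limit at $\eta_*$. If $\eta_*=2\eta_m$, put $\xi=\eta_*-\eta$ and $s=c/c_1$. Then $y=O(\xi^{s+1})$, $y'=O(\xi^s)$ and $P=O(\xi^{-2})$, so $A\to0$. In either case there is no LAR, because after the end of one $A$ would be negative and decreasing.

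The case $\eta_*=2\eta_m$ is $\lambda=-2K$. There $A$ decreases to zero on $(\eta_m,2\eta_m)$, so $A(\eta_m)>0$, which says that $K<L$. This universe accelerates all the way to $a_\lambda=\infty$. Continuity in $\lambda$ on compact intervals then shows that the number of e-folds diverges as $\lambda\uparrow-2K$.

A seed that turns around has $\kappa=1$, so $\rho>0$ for every partner. Also $\tilde c=(P-cu^2)/(u^2+1)>-c$, which gives $\rho+p>0$ for $c\le1$. This completes (a). In Rosu's closed case $K=\pi/(4c)$ and $L=1/c$, so the expanding branch of (5) is $\pi<\nu<2+\pi/2$.

For (c), $\lambda>0$ implies $u<u_0$. Wherever $u>0$, Eq. (8) then gives

$$u'=u_0'-c(u_0^2-u^2)<u_0' .$$

Accelerated expansion of the partner therefore requires accelerated expansion of the seed at the same $\eta$. No property of the seed was used, so the argument iterates.

For (d), the seed ends at a finite $\eta_e$. With $\xi=\eta_e-\eta$, one has $a_0\sim\text{const}/\xi$, $u_0\sim1/\xi$, $r\sim(2c-1)/\xi$ and $P\sim(c-1)/\xi^2$. Hence

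$$u'\sim-\frac{c-1}{c\,\xi^2}<0,$$

and the partner decelerates near both ends. As $\lambda\to\infty$, $u\to u_0$ and $u'\to u_0'$ on compact intervals. For large $\lambda$ the partner therefore has accelerated expansion at some moment, and so it has a LAR. Since $P>0$, it expands throughout that LAR.

For the energy conditions, $\rho a_\lambda^2=u^2\ge0$, and

$$\tfrac32(\rho+p)a_\lambda^2=u^2-u'=(u_0^2-u_0')+(c-1)(u_0^2-u^2).$$

The first bracket is nonnegative for ΛCDM. The second is nonnegative if $0\le r\le2cu_0$, which holds when $\lambda>0$ and

$$\lambda\ge\frac{a_0^{2c}}{2cu_0}-\int_0^\eta a_0^{2c}\,d\eta .$$

The right side tends to $0$ at the big bang and to $-\infty$ at $\eta_e$. It is therefore bounded above, and the inequality holds at all times for large $\lambda$.

**3 – The dips of the index.** Let $\nu>0$, so that $\sigma>0$ on $D$ and $\sigma(0)=0$. Since $h_x=-(h^2+\kappa)=-1/w^2$,

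$$g=\sigma(2h+\kappa\sigma),\qquad g_x=-\frac{2\sigma}{w^2}+2(h+\kappa\sigma)g .\tag{12}$$

Thus $g_x<0$ at every zero of $g$. Near $x=0$ we have $g\sim4x/\nu$. It follows that $g>0$ exactly on an initial interval $J$, on which $\sigma$ increases.

Eliminating $h$ from (12) gives

$$g_x=\frac{g^2+4\kappa(g-1)\sigma^2-\sigma^4}{2\sigma},$$

or equivalently

$$(g-\ell)_x=\alpha\,(g-\ell)+\frac{\ell^2+4\kappa(\ell-1)\sigma^2-\sigma^4}{2\sigma},\qquad \alpha=\frac{g+\ell+4\kappa\sigma^2}{2\sigma}.$$

The last numerator in the equation for $g-\ell$ has the sign of $R-\sigma$. So the function $\Phi=(g-\ell)e^{-\int\alpha}$ increases while $\sigma<R$ and decreases while $\sigma>R$. As $\sigma$ is increasing on $J$, the set $\{g>\ell\}$ is an interval or is empty.

We claim that this set is nonempty exactly when $g>\ell$ at some point where $\sigma=R$. One direction is immediate, so suppose the set is nonempty. If $\sigma$ reaches $R$ in $J$, then $\Phi$ has its maximum on $J$ there, and the claim follows. Otherwise $\Phi$ increases throughout $J$. Then $J=D$, $\sigma<R$, and $g>\ell$ near the end of $D$. Each possibility gives a contradiction:

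- If $\kappa=-1$, then $\sigma$ would grow at least linearly.
- If $\kappa=1$ and $f$ vanishes before $\pi$, then $\sigma\to\infty$ there.
- If $\kappa=1$ and $D=(0,\pi)$, then $h\to-\infty$ makes $g<0$ near $\pi$.

This proves the claim.

For $\kappa=-1$ we have $\sigma\to2$ and $g\to0$ as $x\to\infty$, so every dip is bounded. Also $\sigma$ takes the value $1$, at which $g=2\coth x-1>1$. This settles the open case with $\ell\le1$.

In the other cases $x_\ell$ exists, since for $\kappa=-1$ the prescribed value of $h(x_\ell)$ is at least $\sqrt\ell>1$. At a point where $\sigma=R$, Eq. (12) gives

$$g-\ell=2R\,[h(x)-h(x_\ell)] .$$

As $h$ is decreasing, a dip exists exactly when $\sigma$ reaches $R$ before $x_\ell$. For $x\le x_\ell$, every passage through $R$ is upward. The condition is therefore that $\sigma(x_\ell)>R$ or that $f$ has vanished by $x_\ell$. Together these say $f(x_\ell)<2w(x_\ell)^2/R$, which is $\nu<\nu_\ell$.

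Finally, for $\kappa=1$, $\lambda>0$ and $\tilde x=(n+1)\pi-x$,

$$2cF=2c\lambda+(n+1)\pi-2\int_0^{\tilde x}w^2dx .$$

Eq. (4) is invariant under this reflection, which proves the mirror rule. Since $\nu_{1/2}=5.086<2\pi$, only the period $n=0$ can dip below $2/3$. This proves (ii).

**4 – The universes of the index.** Since $\Theta'=c(1-2g)=c_\lambda$, separation of variables in (2) gives $u=h(\Theta+\text{const})$. The big bang at $\eta=0$ sets the constant to zero. The solution lasts while $\Theta>0$, and for $\kappa=1$ also $\Theta<\pi$. It accelerates exactly where $g>\frac12$, that is, where $\Theta$ decreases.

Let $\nu<0$, so that $\sigma<0$ up to the first singularity of the index. For $\kappa=-1$, Eq. (12) gives $g<0$, so there is no acceleration. For $\kappa=1$, acceleration requires $|\sigma|>2\cot x$. Since $\cot x>\pi/2-x$ for $x<\pi/2$, this implies $\Theta=x+2|\sigma|>\pi/2$, and the universe is contracting.

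Let $\nu>0$. In the closed case the universe expands throughout $J$. For $x\le\pi/2$ this follows from $\Theta<x$. For $x>\pi/2$, the inequality $g>0$ gives $\sigma>-2\cot x>2(x-\pi/2)$, so again $\Theta<\pi/2$.

It remains to decide whether $\Theta$ returns to zero. We have

$$f\,\Theta=x\,[\nu-M(x)],\qquad M_x=\frac{2w^2}{x}\Big(4h-\frac2x+\kappa x\Big).$$

The last bracket runs from $+\infty$ to $-\infty$, with derivative $-4/w^2+2/x^2+\kappa$. This derivative is negative:

- For $\kappa=1$, use $1/w^2\ge\max(1,x^{-2})$.
- For $\kappa=-1$, it is clear when $x\ge\sqrt2$, and it follows from $\sinh^2x<2x^2$ when $x<\sqrt2$.

So $M$ rises from $0$ to its single maximum $\nu_c$ and then falls.

If $\nu\le\nu_c$, let $x_*$ be the first root of $M=\nu$. Up to $x_*$ we have $f\ge4w^2/x>0$. Thus $\Theta$ is positive on $(0,x_*)$ and vanishes at $x_*$. By (ii), $\Theta$ decreases on a single interval, which must therefore reach $x_*$. Since $\Theta=O(x_*-x)$, the integral $\ln a=c^{-1}\int h(\Theta)\,dx$ diverges at $x_*$. The acceleration never ends.

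If $\nu>\nu_c$, then $\Theta>0$ on all of $D$. For $\kappa=-1$, $\Theta\to\infty$ and $\dot a\to1$. For $\kappa=1$, $\nu>M(\pi)=\pi$, so $f$ has no zero and $\Theta$ first reaches $\pi$ at $x=\pi$. In both cases $g\to0$ at the two ends, so the dip of (ii), when present, is a LAR. Continuity in $\nu$ and the divergence at $\nu=\nu_c$ show that its number of e-folds diverges as $\nu\downarrow\nu_c$. This proves (iii).

**5 – The density at onset.** In the closed scale-factor model the LAR contains $\eta_m$, where (11) gives $u=2/(\nu-\pi/2)<4/\pi$. At onset $u$ is positive and smaller, so $\Omega>1+\pi^2/16>1.6$.

In the index model take $\ell=\frac12$, for which $R^2=\sqrt5/2-\kappa$ and hence $R>0.34$. As long as $\sigma$ has stayed below $R$, the function $\Phi$ is increasing and the LAR cannot have ended. The value of $\Theta$ at such a point is at most its value at onset.

- For $\kappa=-1$, $\nu>M(3.4)>42$. On $(0,1.5]$ this gives $\sigma<2\sinh^2(1.5)/42<0.216$. At onset, $\Theta>1.068$ and $\Omega=\cosh^{-2}\Theta<0.38$.
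- For $\kappa=1$, $\nu>M(1.7)>4.1$. On $(0,0.6]$ this gives $f>3.966$ and $\sigma<0.161$. At onset, $\Theta>0.278$ and $\Omega=\cos^{-2}\Theta>1.08$.

**6 – The vacuum case and the scope of the results.** In Rosu's case, replacing $c$ by $-c$ at fixed $F$ sends $c_\lambda\to-c_\lambda$ and $u\to-u$ in both models. The counts above therefore apply to $\gamma<2/3$ with acceleration and deceleration exchanged, and the vacuum is the mirror image of radiation.

For the closed vacuum with $\lambda>0$, the index $\gamma_\lambda=\frac43g$ changes sign in every period, in agreement with Ref. 4. However, $a_\lambda=F/|w|$ places each zero of $w$ at infinite comoving time. Successive periods of this scale factor are separate universes.

The bound in (i) uses only (8) and the sign of $P'$. It therefore also holds for repeated transformations with the same $c$, as in the multiparameter scheme of Ref. 12, and when a factorization constant is added to $P$. Chains with several distinct factorization energies are not covered, and no fit to supernova data is attempted.
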